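# A short proof of the Krivoshein–Skopina theorem on sampling expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Krivoshein and Skopina [KS, Theorem 4] gives an $L_p$ error estimate, $2\le p\le\infty$, and a convergence criterion for sampling-type expansions with a matrix dilation. We derive both from one identity: on each coset of the sampling lattice, the error is a sequence of Fourier coefficients. The proof needs neither the Fourier transform of the expansion, nor Carleson's theorem, nor a decomposition into aliasing terms, and it uses weaker hypotheses. One endpoint assertion of the original statement, the sufficiency of the first-order Strang–Fix condition for $p=\infty$, is false. We give a counterexample and prove a corrected version.

## 1. The theorem

Write $e(t)=e^{2\pi it}$, $\langle\xi\rangle=1+|\xi|$, $T=[0,1)^d$ and $\widehat\varphi(\xi)=\int\varphi(x)e(-x\cdot\xi)\,dx$. The indices $k,l$ run over $\mathbb Z^d$.

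Let $M$ be a real $d\times d$ matrix whose eigenvalues have modulus greater than $1$. Put $m=|\det M|$ and $A_j=M^{*-j}$ for $j\ge0$, so that $\|A_j\|\to0$.

Fix $2\le p\le\infty$, $1/p+1/q=1$ and $N\ge0$. Let $\gamma>N+d/p$ if $p<\infty$, and $\gamma=N$ if $p=\infty$. Put $s=\gamma-N$. We assume throughout:

* **(A1)** $\varphi\in\mathcal L_p$, that is, $\Phi:=\sum_k|\varphi(\cdot+k)|\in L_p(T)$.
* **(A2)** $\widetilde\varphi$ is a tempered distribution such that $a:=\overline{\widehat{\widetilde\varphi}}$ is a function with $|a(\xi)|\le C\langle\xi\rangle^N$ a.e.
* **(A3)** $f(x)=\int g(\xi)e(x\cdot\xi)\,d\xi$, where $\langle\cdot\rangle^\gamma g\in L_q(\mathbb R^d)$.

By Hölder's inequality, $\varphi$ and $\langle\cdot\rangle^Ng$ are integrable. Written out, the expansion studied in [KS] is

$$
Q_jf(x)=\sum_k c_k\,\varphi(M^jx+k),\qquad c_k=\int g(\xi)\,a(A_j\xi)\,e(-k\cdot A_j\xi)\,d\xi. \tag{1}
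$$

For fixed $j$ the $c_k$ are bounded, so the series converges absolutely a.e. The choice $a=1$ gives the samples $c_k=f(-M^{-j}k)$.

The compatibility and Strang–Fix conditions concern the sequence $v=(v_l)$ of functions

$$
v_0(\xi)=1-a(\xi)\widehat\varphi(\xi),\qquad v_l(\xi)=\widehat\varphi(\xi+l)\quad(l\ne0).
$$

**Theorem 1.** *The series (1) converges unconditionally in $L_p$, and the following hold.*

**(a) Error estimate.** *Let $n\in\mathbb N$ and $\delta>0$. Suppose that each $v_l$ has bounded derivatives up to order $n$ on $\{|\xi|<\delta\}$, and that*

$$
D^\beta v(0)=0\quad(|\beta|<n),\qquad \sup_{|\xi|<\delta}\|D^\beta v(\xi)\|_{\ell_q}<\infty\quad(|\beta|=n).
$$

*Then, with $C_1,C_2$ independent of $j$ and $f$,*

$$
\|f-Q_jf\|_p^q\le C_1\|A_j\|^{\gamma q}\!\!\int\limits_{|A_j\xi|\ge\delta}\!\!|\xi|^{\gamma q}|g(\xi)|^q\,d\xi+C_2\|A_j\|^{nq}\!\!\int\limits_{|A_j\xi|<\delta}\!\!|\xi|^{nq}|g(\xi)|^q\,d\xi. \tag{2}
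$$

**(b) Convergence.** *Let $a$ be continuous at $0$ with $a(0)\widehat\varphi(0)=1$, and consider the condition*

$$
\widehat\varphi(l)=0\quad\text{for all } l\ne0. \tag{SF}
$$

*If $\|f-Q_jf\|_p\to0$ for a single $f\neq0$, then (SF) holds. Conversely, if $p<\infty$, then (SF) implies $\|f-Q_jf\|_p\to0$ for every $f$. For $p=\infty$ the converse holds if $\sum_{l\ne0}|\widehat\varphi(\xi+l)|$ is continuous at $\xi=0$, and also if the series defining $\Phi$ converges in $L_\infty(T)$.*

### Relation to the statement in [KS]

All numbering and comments refer to the arXiv text.

1. The hypotheses of [KS] imply ours. There $M$ is an integer matrix, the derivatives in (a) are bounded in $\ell_1$, and $g\in L_q$ satisfies $g(\xi)=O(|\xi|^{-N-d-\varepsilon})$. This decay gives (A3) for all $\gamma<N+d/p+\varepsilon$, as required in [KS]. That paper also assumes
$$
\sup_\xi\sum_l|\widehat\varphi(\xi+l)|^q<\infty, \tag{3}
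$$
which we do not need.

2. The statement in [KS] has $\widehat\varphi\,\widehat{\widetilde\varphi}$ where its proof, like ours, has $\widehat\varphi\,\overline{\widehat{\widetilde\varphi}}$. This is a misprint. Replacing $(\varphi,\widetilde\varphi)$ by $(i\varphi,-i\widetilde\varphi)$ preserves the first product but changes the sign of $Q_j$.

3. For $p=\infty$, [KS] asserts that (SF) is sufficient without a proviso. This is the only assertion of that theorem which we do not prove, and **it is false** (Section 4). Our first proviso is the continuity that the proof in [KS] uses without justification in passing to the limit in its term $J_{23}$. The estimate (2) and the necessity of (SF) need no proviso.

## 2. Earlier proofs and what is new

The proof in [KS] follows a method of Jetter and Zhou [JZ]. After two lemmas, it computes $\widehat{Q_jf}$ using Carleson's theorem for cubic partial sums and applies the Hausdorff–Young inequality on $\mathbb R^d$. It then splits $g-\widehat{Q_jf}$ into six terms, which are estimated separately. Necessity of (SF) is inferred there from the limit of an upper bound for the error, so that step needs a further argument.

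I know of no simpler proof of the full theorem in later work:

* Kolomoitsev, Krivoshein and Skopina [KKS] quote (2). They prove a counterpart for band-limited $\varphi$, again using Carleson's theorem.
* Costarelli, Krivoshein, Skopina and Vinti [CKSV], as quoted in [KoS2, Theorem A], keep (3) and drop (A1) for $p<\infty$. We do not treat that different class of generators.
* Kolomoitsev and Skopina [KoS1, KoS2] obtain estimates by moduli of smoothness, also for $p<2$, under additional smoothness or multiplier hypotheses. The $\ell_q$ form of the hypothesis in (a) appears in their restatement [KoS1, Theorem 2].
* Kotov and Krivoshein [KK, Theorems 3.1 and 3.2] give a shorter version of the aliasing decomposition. It covers Sobolev norms, but only for $p=2$ and compactly supported $\varphi,\widetilde\varphi$.

Our proof rests on inequality (7) below. It bounds the $L_p$ error for $f$ by the errors for single exponentials, with no aliasing remainder. What remains is to bound one scalar function, which depends on neither $f$, $j$ nor $M$.

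Several ingredients have precedents. Approximating exponentials and then integrating over frequencies is the method of de Boor and Ron [BR] for the uniform norm. For $p=2$, the square of our function $\rho$ is the error kernel of Blu and Unser [BU]. The sum defining $E$ below is the Zak transform. The periodization argument for (6) is standard and also underlies [KS, Lemma 1]. The necessity proof uses the unfolding change of variables of [CDG].

To my knowledge, the new contributions are inequality (7) for the whole range $2\le p\le\infty$, the resulting proof without hypothesis (3), and the counterexample.

Apart from elementary analysis, we use two textbook facts, both valid since $q\le2\le p$. The first is the Hausdorff–Young theorem for Fourier series: if $F\in L_1(T)$ has Fourier coefficients $\widehat F$, then

$$
\|\widehat F\|_{\ell_p}\le\|F\|_{L_q(T)},\qquad \|F\|_{L_p(T)}\le\|\widehat F\|_{\ell_q}.
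$$

The second is Minkowski's inequality for mixed norms:

$$
\big\|\,\|H\|_{L_q(d\xi)}\big\|_{L_p(dy)}\le\big\|\,\|H\|_{L_p(dy)}\big\|_{L_q(d\xi)}.
$$

## 3. Proof of Theorem 1

Define the error for a single exponential, and its size, by

$$
E(y,\xi)=e(y\cdot\xi)-a(\xi)\sum_k\varphi(y+k)e(-k\cdot\xi),\qquad \rho(\xi)=\|E(\cdot,\xi)\|_{L_p(T)}.
$$

By the triangle inequality, (A1) and (A2),

$$
|E(y,\xi)|\le1+|a(\xi)|\Phi(y),\qquad\text{so}\qquad \rho(\xi)\le C\langle\xi\rangle^N\ \text{ a.e.} \tag{4}
$$

### Step 1. The key inequality

Let $y\in T$ with $\Phi(y)<\infty$. Put $x=M^{-j}(y+l)$ in (1), replace $k$ by $k-l$, and interchange the absolutely convergent sum and integral. This gives

$$
(f-Q_jf)\big(M^{-j}(y+l)\big)=\int g(\xi)\,E(y,A_j\xi)\,e(l\cdot A_j\xi)\,d\xi. \tag{5}
$$

By the choice of $s$, the constant $K=\sup_{\xi\in T}\|(\langle\xi+k\rangle^{-s})_k\|_{\ell_p}$ is finite. For every $h\in L_1(\mathbb R^d)$ we have

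$$
m^{-j/p}\,\Big\|\Big(\int h(\xi)e(l\cdot A_j\xi)\,d\xi\Big)_l\Big\|_{\ell_p}\le K\,\|\langle A_j\cdot\rangle^sh\|_q. \tag{6}
$$

Indeed, the substitution $\eta=A_j\xi$ reduces (6) to the case $j=0$. In that case the integrals are the Fourier coefficients of $\sum_kh(\cdot+k)$, and Hölder's inequality gives

$$
\Big|\sum_kh(\xi+k)\Big|^q\le K^q\sum_k\langle\xi+k\rangle^{sq}|h(\xi+k)|^q.
$$

Integrating over $T$ and applying Hausdorff–Young proves (6).

Now apply (6) to (5) and take the $L_p(T)$ norm in $y$. The left side becomes $\|f-Q_jf\|_p$, because the sets $M^{-j}(T+l)$ tile $\mathbb R^d$. On the right side, Minkowski's inequality moves the norm in $y$ inside. Hence

$$
\boxed{\ \|f-Q_jf\|_p^q\le K^q\int\big(\langle A_j\xi\rangle^s\rho(A_j\xi)\big)^q\,|g(\xi)|^q\,d\xi.\ } \tag{7}
$$

### Step 2. The error estimate

Since

$$
\int_T\sum_k\varphi(y+k)e(-k\cdot\xi)\,e(-y\cdot(\xi+l))\,dy=\widehat\varphi(\xi+l),
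$$

the Fourier coefficients of $y\mapsto e(-y\cdot\xi)E(y,\xi)$ are $v_0(\xi)$ for $l=0$ and $-a(\xi)v_l(\xi)$ for $l\ne0$. By Hausdorff–Young,

$$
\rho(\xi)\le(1+|a(\xi)|)\,\|v(\xi)\|_{\ell_q}. \tag{8}
$$

Under the hypotheses of (a), the derivatives of $v_l$ of order $n-1$ are Lipschitz on $\{|\xi|<\delta\}$. So for a.e. $\xi$ in this ball, Taylor's formula gives

$$
v_l(\xi)=\sum_{|\beta|=n}\frac{n\,\xi^\beta}{\beta!}\int_0^1(1-t)^{n-1}D^\beta v_l(t\xi)\,dt.
$$

Taking $\ell_q$ norms yields $\|v(\xi)\|_{\ell_q}\le C|\xi|^n$. Using (8) inside the ball and (4) outside it, we get, almost everywhere,

$$
\langle\xi\rangle^s\rho(\xi)\le
\begin{cases}C|\xi|^n,&|\xi|<\delta,\\ C|\xi|^\gamma,&|\xi|\ge\delta.\end{cases}
$$

Insert this in (7) and use $|A_j\xi|\le\|A_j\|\,|\xi|$. This proves (2).

### Step 3. The convergence criterion

Assume the hypotheses of (b). Then $v_0(0)=0$ and $a(0)\ne0$, so the Fourier coefficients found in Step 2 show that (SF) is equivalent to $\rho(0)=0$. Also, $E(y,\cdot)$ is continuous at $0$ whenever $\Phi(y)<\infty$.

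*Sufficiency.* Assume (SF). By (4), the integrand in (7) is at most $C\langle\xi\rangle^{\gamma q}|g(\xi)|^q$, uniformly in $j$. By dominated convergence it is therefore enough to show that $\rho(\xi)\to0$ as $\xi\to0$.

For $p<\infty$ this follows from (4) and dominated convergence in $y$. For $p=\infty$ it follows from (8) under the first proviso. Under the second, the series in $E$ converges in $L_\infty(T)$ uniformly in $\xi$, so $\rho$ is again continuous at $0$.

*Necessity.* For $x\in\mathbb R^d$ put $x_j=M^{-j}\lfloor M^jx\rfloor$, with the integer part taken coordinatewise. Then $x_j\to x$. By (5), (4) and dominated convergence, for all $x$ and a.e. $y\in T$,

$$
U_j(x,y):=(f-Q_jf)(x_j+M^{-j}y)=\int g(\xi)E(y,A_j\xi)e(x_j\cdot\xi)\,d\xi\ \longrightarrow\ f(x)E(y,0).
$$

The map $x\mapsto x_j$ takes each value $M^{-j}l$ on a set of measure $m^{-j}$. Hence $\|U_j\|_{L_p(\mathbb R^d\times T)}=\|f-Q_jf\|_p$. By Fatou's lemma, or directly if $p=\infty$,

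$$
\liminf_{j\to\infty}\|f-Q_jf\|_p\ge\rho(0)\,\|f\|_p.
$$

So convergence for one $f\ne0$ forces $\rho(0)=0$.

### Step 4. Unconditional convergence of (1)

By (6) and the Riemann–Lebesgue lemma, $(c_k)$ lies in $\ell_p$ and tends to $0$. For any $\Omega\subset\mathbb Z^d$, Young's inequality $\|b*c\|_{\ell_p}\le\|b\|_{\ell_1}\|c\|_{\ell_p}$ on each coset $y+\mathbb Z^d$ gives the bound of Jia and Micchelli [JM],

$$
\Big\|\sum_{k\in\Omega}c_k\varphi(\cdot+k)\Big\|_p\le\|\Phi\|_{L_p(T)}\,\|c\|_{\ell_p(\Omega)}.
$$

Thus (1) converges unconditionally in $L_p$ to its pointwise sum. $\qquad\blacksquare$

The proof of Theorem 1 is complete. The next two sections give the counterexample and the applications.

## 4. A proviso is needed for $p=\infty$

**Proposition 2.** *Let $d=1$, $M=2$, $p=\infty$ and $a=1$. There is $\varphi\in\mathcal L_\infty$ satisfying (3) with $q=1$, (SF) and $\widehat\varphi(0)=1$, and there is $g\in C_c^\infty(\mathbb R)$, such that $\liminf_j\|f-Q_jf\|_\infty>0$.*

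*Proof.* Choose $u\in C_c^\infty((1,2))$ with $u\ge0$ and $\max u=1$. The functions $u_r=u(2^r\cdot)$, $r\ge1$, have disjoint supports in $(0,1)$. Since $\widehat{u_r}=2^{-r}\widehat u(2^{-r}\cdot)$ and $|\widehat u(t)|\le C(1+t^2)^{-1}$, comparison with an integral gives

$$
S:=\sup_{r,\xi}\sum_k|\widehat{u_r}(\xi+k)|<\infty.
$$

Define

$$
\psi(y+k)=\sum_{r\ge1}u_r(y)\,\widehat{u_r}(-k),\qquad y\in[0,1),\ k\in\mathbb Z.
$$

For each $y$ at most one $r$ contributes, so $\sum_k|\psi(y+k)|\le S$. Summing the Fourier series of $u_r$ gives

$$
\sum_k\psi(y+k)e(-k\xi)=\sum_ru_r(y)u_r(\xi),\qquad y,\xi\in[0,1). \tag{9}
$$

Multiply by $e(-y(\xi+l))$ and integrate over $y\in[0,1)$ to obtain

$$
\widehat\psi(\xi+l)=\sum_ru_r(\xi)\,\widehat{u_r}(\xi+l),\qquad \xi\in[0,1).
$$

Hence $\sum_l|\widehat\psi(\xi+l)|\le S$ for all $\xi$, and $\widehat\psi$ vanishes on $\mathbb Z$.

Let $\Lambda(x)=\max(1-|x|,0)$, so that $\widehat\Lambda(\xi)=\sin^2(\pi\xi)/(\pi\xi)^2$. Then $\varphi=\Lambda+\psi$ has the stated properties.

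Take $g=u$. The contribution of $\Lambda$ to $Q_jf$ is the piecewise linear interpolant of $f$, which tends to $f$ uniformly. By (9), for $j\ge1$ and $y\in[0,1)$, the contribution of $\psi$ at the point $2^{-j}y$ is

$$
\sum_kf(-2^{-j}k)\psi(y+k)=\int u(\xi)\sum_ru_r(y)u_r(2^{-j}\xi)\,d\xi=u_j(y)\int u^2.
$$

As $\|u_j\|_\infty=1$, we conclude that $\liminf_j\|f-Q_jf\|_\infty\ge\int u^2>0$. $\qquad\blacksquare$

## 5. Rates for exact and falsified sampling

The rates that [KS] derives from its main theorem follow quickly from (7). In this section $g\in L_q$ and $g(\xi)=O(|\xi|^{-N-d-\varepsilon})$ with $\varepsilon>0$. Put $\sigma=N+d/p+\varepsilon$ and $t_j=\|A_j\|$.

**Corollary 3.** *Suppose that $\rho(\xi)\le C|\xi|^n$ a.e. near $0$, as is the case in Theorem 1(a). Then, as $j\to\infty$,*

$$
\|f-Q_jf\|_p=\begin{cases}O\big(t_j^{\min(n,\sigma)}\big),&n\ne\sigma,\\[2pt] O\big(t_j^{\,n}|\log t_j|^{1/q}\big),&n=\sigma.\end{cases}
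$$

*Proof.* Choose an admissible $\gamma<\sigma$. Let $w(r)=r^n$ for $r\le1$ and $w(r)=r^\gamma$ for $r\ge1$. Then $w$ is nondecreasing, and $\langle\xi\rangle^s\rho(\xi)\le Cw(|\xi|)$ a.e. by the hypothesis and (4). Since $|g(\xi)|^q=O(|\xi|^{-\sigma q-d})$, inequality (7) and polar coordinates give, for large $j$,

$$
\|f-Q_jf\|_p^q\le C\int w(t_j|\xi|)^q|g(\xi)|^q\,d\xi\le C't_j^{nq}+C't_j^{\sigma q}\int_{t_j}^\infty\frac{w(r)^q}{r^{\sigma q}}\,\frac{dr}r.
$$

The last integral equals $\int_{t_j}^1r^{(n-\sigma)q-1}\,dr$ plus a finite constant, which gives the claim. $\qquad\blacksquare$

We have $t_j=O(\theta^{-j})$ whenever $\theta>0$ is smaller than the moduli of all eigenvalues of $M$. If $M$ is isotropic with eigenvalue $\lambda$, then $t_j\asymp|\lambda|^{-j}$. So Corollary 3 gives the rates in Theorems 5, 6 and 8 of [KS]. It also gives Theorems 7 and 9: there $v=0$ a.e. near $0$, so by (8) every $n$ is allowed.

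In *falsified* sampling, the samples are replaced by averages over a ball $B$ centred at $0$:

$$
c_k=\frac1{|B|}\int_Bf\big(M^{-j}(z-k)\big)\,dz.
$$

By Fubini's theorem, this is (1) with $a$ equal to the bounded function

$$
a_B(\xi)=\frac1{|B|}\int_Be(z\cdot\xi)\,dz.
$$

Let $N$ be an integer, and let $P$ be the Taylor polynomial of $a_B$ of degree $N$ at $0$. It is the symbol of the differential operator used in [KS, Section 6]. Write $\rho_B$ and $\rho_P$ for the functions $\rho$ belonging to $a=a_B$ and $a=P$.

**Corollary 4.** *If $\rho_P(\xi)\le C|\xi|^n$ a.e. near $0$ and $\sigma>N+1$, then the falsified expansion has $L_p$ error $O\big(t_j^{\min(n,N+1)}\big)$.*

*Proof.* By the definition of $E$, for a.e. $\xi$ near $0$,

$$
\rho_B(\xi)\le\rho_P(\xi)+\|\Phi\|_{L_p(T)}\,|a_B(\xi)-P(\xi)|\le C|\xi|^{\min(n,N+1)}.
$$

Apply Corollary 3 with $a=a_B$. $\qquad\blacksquare$

This gives Theorems 13 and 14 of [KS] for $2\le p\le\infty$, the range of Theorems 8 and 9 on which they rest. Neither the restriction $p>d$ nor isotropy of $M$ is needed.
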